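\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Classification of ${\bf Z}^{N}$-Actions with the Rohlin Property\\ on UHF Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ \ }
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\N}{{\bf N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
For every $N$ and every UHF algebra we classify the uniformly outer
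$\Z^{N}$-actions up to approximate, cocycle and outer conjugacy.
The invariant is a module over the even exterior algebra of $\Z^{N}$,
which takes the place of Glimm's supernatural number. We determine its range:
a prime $p$ of finite exponent $i$ contributes $2^{N-1}-1$ arbitrary residues
modulo $p^{i}$. All these actions have the Rohlin property, and we decide which
of them are approximately conjugate to product type actions.
There are $\Z^{3}$-actions with the Rohlin property which are not even outer
conjugate to a product type action, and for $N\geq 4$ such actions exist on every UHF
algebra which is not of infinite type.
\end{abstract}

\section{Introduction}

By the theorems of A. Connes and A. Ocneanu (\cite{connes1,ocneanu}), a countable amenable
group has only one outer action on the AFD ${\rm II}_{1}$ factor up to cocycle
conjugacy. A. Kishimoto proved the corresponding uniqueness for uniformly outer
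$\Z$-actions on a UHF algebra (\cite{kishimoto1}). H. Nakamura found that it fails
for $\Z^{2}$ (\cite{nakamura}). He proved a Rohlin type theorem, classified the
product type $\Z^{2}$-actions with the Rohlin property, and asked whether every action with
the Rohlin property is approximately conjugate to one of product type. The classification for
$\Z^{2}$ was completed by T. Katsura and H. Matui (\cite{km}). For general $N$, Matui
proved uniqueness on UHF algebras of infinite type (\cite{matui}; see also \cite{szabo}).
Very recently E. Gardella showed that strongly outer actions of amenable groups on a large
class of finite $C^{\ast}$-algebras are cocycle conjugate exactly when there is a
unital $KK^{G}$-equivalence which is compatible with traces in a suitable sense (\cite{gardella}).
This criterion does not say which actions exist, and to our knowledge the
conjugacy classes have not been determined for any $N\geq 3$ on any UHF algebra
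which is not of infinite type.

In this paper we determine them for all $N$ and all UHF algebras, and
we settle Nakamura's question for every $N$.

In Section 2 we attach to a $\Z^{N}$-action $\alpha$ on
$A=\otimes_{p}M_{p^{i_{p}}}$ a module $L(\alpha)$ over the ring
$R=\Lambda^{\rm ev}(\Z^{N})$. It amounts to one element
\[
x_{p}=p^{i_{p}}+\sum_{I}c_{p,I}\,e_{I}\in R,\qquad 0\leq c_{p,I}<p^{i_{p}},
\]
for each prime with $i_{p}<\infty$, where $I$ runs over the nonempty subsets of
$\{1,\ldots,N\}$ of even cardinality. The coefficients with $|I|=2$ correspond to the
invariants of \cite{nakamura,km}; the others appear for $N\geq4$. Principal ideals in
$K^{0}$ play a similar role in M. Dadarlat's classification of fields of Cuntz algebras
(\cite{dadarlat}).

In Section 3 we show that every family $(x_{p})$ comes from an action with the Rohlin
property. This is the main construction of the paper. Projective representations do not
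suffice here, and we use limits of almost commuting unitaries in algebras with two
matrix summands. The ingredients are D. Voiculescu's unitaries (\cite{voiculescu}),
almost flat bundles (\cite{cgm}) and a uniqueness theorem of H. Lin (\cite{lin}). For these
actions we also prove that every cocycle is approximately a coboundary.

In Section 4 we show that $L(\alpha)$ is a complete invariant for cocycle
conjugacy and for approximate conjugacy. Here we use Gardella's theorem: we construct
the $KK^{G}$-equivalence from $L(\alpha)$ and prove that it is compatible with traces.
The Rohlin type theorem for all $N$ and the classification up to outer conjugacy follow.

In Section 5 we characterize the invariants of product type actions. The answer to
Nakamura's question is affirmative exactly when $N\leq2$, or $A$ is of infinite type, or $N=3$
and some $i_{p}$ is infinite. The obstructions for $N=3$ and for $N\geq 4$
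are of different kinds.

\section{An invariant}

Let $G=\Z^{N}$ with the canonical basis $\xi_{1},\ldots,\xi_{N}$. For an action $\alpha$ we write
$\alpha_{\nu}$ for $\alpha_{\xi_{\nu}}$. Let $T=\RR^{N}/G$ and
$e_{\nu}=[dt_{\nu}]\in H^{1}(T;\Z)$, and let $e_{I}$ be the ordered product of the
$e_{\nu}$ with $\nu\in I$. The Chern character identifies $K^{0}(T)$ with the commutative ring
\[
R=\bigoplus_{|I|\ {\rm even}}\Z e_{I}.
\]
Put $R_{\Q}=R\otimes\Q$ and $R_{(p)}=R\otimes\Z_{(p)}$, where $\Z_{(p)}$ is the
localization at the prime $p$. The constant term of $x$ is its {\sl rank} $r(x)$, and $\|x\|$ is the sum
of the absolute values of its coefficients. Elements of rank zero are nilpotent, so in each of
these rings $x$ is invertible if and only if $r(x)$ is. We regard
$\theta=\sum_{\mu<\nu}\theta_{\mu\nu}e_{\mu}e_{\nu}$ also as an alternating form on $G$.
Since $e^{\theta}=\prod(1+\theta_{\mu\nu}e_{\mu}e_{\nu})$, it is a unit of $R$ or $R_{(p)}$ whenever
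$\theta$ belongs to that ring.

An element $x\in R$ of rank $n>0$ is called {\sl reduced} if all its other coefficients lie in
$\{0,\ldots,n-1\}$. Multiplication by $1+u$, with $u$ homogeneous of positive degree, adds $nu$ in that degree
and changes nothing in lower degrees. Hence every element of $R$ of positive rank has a unique reduced
multiple by a unit of rank one. The same holds for elements of $R_{(p)}$ of rank $p^{i}$ and units of $R_{(p)}$.

Let $\alpha$ be an action of $G$ on a unital $C^{\ast}$-algebra $D$ with an invariant tracial
state $\tau$. The mapping torus
\[
M_{\alpha}=\{\,f\in C_{b}(\RR^{N},D)\ |\ f(t+g)=\alpha_{g}(f(t))\ \ (g\in G)\,\}
\]
contains $C(T)$ in its center, so $K_{\ast}(M_{\alpha})$ is an $R$-module. For a smooth projection $P$ over
$M_{\alpha}$ the form $(\tau\otimes{\rm Tr})(P\exp(\frac{i}{2\pi}P\,dP\,dP))$ is closed and
$G$-periodic. This defines the Chern character
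\[
\ch:K_{0}(M_{\alpha})\longrightarrow H^{\rm ev}(T;\RR)=R\otimes\RR,
\]
which can be computed from any connection (\cite{connes2}). If $w$ is an $\alpha$-cocycle, then
\[
E_{w}=\{\,f\in C_{b}(\RR^{N},D)\ |\ f(t+g)=w_{g}\alpha_{g}(f(t))\ \ (g\in G)\,\}
\]
is a finitely generated projective right $M_{\alpha}$-module on which $d$ is a flat connection. Therefore
\begin{equation}
\ch[E_{w}]=1 .
\label{flat}
\end{equation}

\begin{lemma}\label{inj}
Assume that $K_{1}(D)=0$ and that $\tau_{\ast}:K_{0}(D)\rightarrow\RR$ is injective.
Then $\ch$ is injective, and for $z\neq0$ the lowest nonzero homogeneous component of $\ch(z)$ has
its coefficients in $\tau_{\ast}(K_{0}(D))$.
\end{lemma}

\pf Decompose $T$ into the cells $(0,1)^{I}$, whose closures are the coordinate subtori $T^{I}$.
Suppose that $z$ vanishes on the $(k-1)$-skeleton. Then its restriction to the $k$-skeleton comes from an element
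\[
(z_{I})\in\bigoplus_{|I|=k}K_{0}(C_{0}((0,1)^{I})\otimes D).
\]
For odd $k$ this group is zero. For even $k$, $z_{I}$ is the product of the Bott element and some
$y_{I}\in K_{0}(D)$. Integrating over $T^{I}$, we see that the coefficient of $e_{I}$ in $\ch(z)$
is $\pm\tau_{\ast}(y_{I})$. If all these coefficients are zero, then $z$ vanishes on the $k$-skeleton. Both
assertions follow by induction on $k$. \qed

Now let $A=\otimes_{p}M_{n_{p}}$ with $n_{p}=p^{i_{p}}$ and $0\leq i_{p}\leq\infty$
(\cite{glimm}). In this section $A$ may be finite-dimensional. Let $\tau$ be its tracial state and
$\Gamma_{A}=\tau_{\ast}(K_{0}(A))\subseteq\Q$.

\begin{definition}
{\rm For an action $\alpha$ of $G$ on $A$ we put $L(\alpha)=\ch(K_{0}(M_{\alpha}))$.}
\end{definition}

By Lemma \ref{inj} we may identify $K_{0}(M_{\alpha})$ with $L(\alpha)$.
For the rationality in the next lemma compare \cite[Lemma 3.1]{matui}.

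\begin{lemma}\label{basic}
{\rm (1)} $L(\alpha)$ is an $R$-submodule of $R_{\Q}$ containing $1$, the map $\ch$ is $R$-linear, and
$r(L(\alpha))=\Gamma_{A}$.\\
{\rm (2)} An $R$-submodule $L'\subseteq L(\alpha)$ with $r(L')=\Gamma_{A}$ is equal to $L(\alpha)$.\\
{\rm (3)} Cocycle conjugate actions have the same $L$.
\end{lemma}

\pf (1) Attach the cells of $T$ one at a time and compare the six-term sequences for $C(T)\subseteq M_{\alpha}$.
The inclusion is a rational isomorphism in $K$-theory over each cell, hence over each subcomplex. For $C(T)$ all
boundary maps vanish. So the boundary maps for $M_{\alpha}$ vanish rationally. Their targets are $0$ or
$K_{0}(A)$, which is torsion-free, so they vanish. Thus $K_{0}(M_{\alpha})\rightarrow K_{0}(A)$ is surjective, and every
element of $K_{0}(M_{\alpha})$ has a nonzero multiple coming from $R$. This gives (1).

(2) Let $\sum c_{I}e_{I}$ be the lowest component of a nonzero $z\in L(\alpha)$. By Lemma \ref{inj} there are
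$z_{I}\in L'$ with $r(z_{I})=c_{I}$. Then $z-\sum z_{I}e_{I}$ starts in a higher degree, and we repeat the argument.

(3) If $\beta=\Ad w\circ\alpha$, then $E_{w}$ is a $C(T)$-linear imprimitivity bimodule between $M_{\beta}$ and
$M_{\alpha}$. It induces an $R$-linear isomorphism $L(\beta)\rightarrow L(\alpha)$, which fixes $1$ by
(\ref{flat}). Such a map extends to the identity of $R_{\Q}$. \qed

Let ${\cal L}(A)$ be the set of the modules
\begin{equation}
L=R_{\Q}\cap\bigcap_{p\,:\,i_{p}<\infty}x_{p}^{-1}R_{(p)},
\label{local}
\end{equation}
where each $x_{p}\in R$ is a reduced element of rank $n_{p}$.

\begin{proposition}\label{range}
{\rm (1)} $L(\alpha)\in{\cal L}(A)$.\\
{\rm (2)} Each $L\in{\cal L}(A)$ determines the family $(x_{p})$. It is the union of an increasing chain
$y_{k}^{-1}R$ $(k\geq0)$, where the $y_{k}\in R$ are reduced, $y_{0}=1$ and
$\bigcup_{k}r(y_{k})^{-1}\Z=\Gamma_{A}$.
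\end{proposition}

\pf A subgroup of $R_{\Q}$ is the intersection of its localizations, and the proof of Lemma \ref{basic} (2) also works over
$\Z_{(p)}$. If $i_{p}=\infty$, it shows that $L(\alpha)_{(p)}=R_{\Q}$. If $i_{p}<\infty$, it shows that
$L(\alpha)_{(p)}=zR_{(p)}$ for any $z\in L(\alpha)$ of rank $1/n_{p}$. Since $1\in L(\alpha)$, we have
$z^{-1}\in R_{(p)}$, and we take its reduced multiple as $x_{p}$. This proves (1).

For (2), let $y_{k}$ be the reduced multiple of $\prod_{p\leq k}x_{p}$, where $x_{p}$ is read as $p^{k}$ if
$i_{p}=\infty$. Each $x_{q}$ with $q\neq p$ is a unit of $R_{(p)}$. So the localization of $\bigcup y_{k}^{-1}R$ at $p$ is
$x_{p}^{-1}R_{(p)}$ if $i_{p}<\infty$ and $R_{\Q}$ otherwise. Hence this union is $L$, and $L$ determines each $x_{p}$. \qed

If $\pi$ is a projective representation of $G$ on $\C^{d}$, a {\sl flux} of $\pi$ is a real alternating form $\theta$ such that
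\[
\pi(h)\pi(g)=e^{2\pi i\theta(g,h)}\pi(g)\pi(h).
\]
It is unique modulo integral forms. Every rational form is a flux of some $\pi$. The formula in (2) below is closely related to
G. Elliott's computation for non-commutative tori (\cite{elliott}).

\begin{lemma}\label{examples}
{\rm (1)} $L(\alpha\otimes\beta)=L(\alpha)L(\beta)$.\\
{\rm (2)} If $\pi$ has dimension $d$ and flux $\theta$, then $de^{\theta}\in R$ and $L(\Ad\pi)=(de^{\theta})^{-1}R$.\\
{\rm (3)} $L(\otimes_{k=1}^{\infty}\Ad\pi_{k})=\bigcup_{k}L(\Ad(\pi_{1}\otimes\cdots\otimes\pi_{k}))$.
\end{lemma}

\pf The product $K_{0}(M_{\alpha})\times K_{0}(M_{\beta})\rightarrow K_{0}(M_{\alpha\otimes\beta})$ is $R$-bilinear and sends
$(1,1)$ to $1$. So $L(\alpha)L(\beta)\subseteq L(\alpha\otimes\beta)$. In (3) the inclusion $\supseteq$ is clear. In both
cases Lemma \ref{basic} (2) gives equality.

For (2) we may assume that $\pi(g)\pi(h)=e^{2\pi ib(g,h)}\pi(g+h)$ with $b$ bilinear and
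$\theta(g,h)=b(h,g)-b(g,h)$. The functions $v:\RR^{N}\rightarrow\C^{d}$ with
\[
v(t+g)=e^{-2\pi ib(g,t)}\pi(g)v(t)
\]
are the sections of a vector bundle $V_{\pi}$ on $T$. Adding $2\pi i\,b(t,dt)$ to the exterior derivative gives a connection with scalar curvature, from which
$[V_{\pi}]=de^{\theta}$. The algebra $M_{\Ad\pi}$ consists of the sections of ${\rm End}(V_{\pi})$. Hence
$1=[V_{\pi}]\zeta$, where $\zeta$ is the class of the right module $V_{\pi}^{\ast}$. Now apply Lemma \ref{basic} (2). \qed

\section{Actions with the Rohlin property}

From now on $A$ is infinite-dimensional. Recall from \cite{nakamura} that $\alpha$ has the {\sl Rohlin property} if for every
$m\in\N$ there are finitely many $m^{(s)}\in\N^{N}$, with all entries at least $m$, such that the following holds.
For any $\ep>0$ and any finite subset of $A$ there is a partition of unity consisting of projections
$f^{(s)}_{g}$ $(g\in G/m^{(s)}G)$ which commute with this subset up to $\ep$ and satisfy
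$\|\alpha_{\nu}(f^{(s)}_{g})-f^{(s)}_{g+\xi_{\nu}}\|<\ep$. We call $\alpha$ {\sl uniformly outer} if every
$\alpha_{g}$ with $g\neq0$ is uniformly outer. By \cite[Theorem 4.5]{kishimoto2} this means that $\alpha$ is strongly outer, i.e., these automorphisms
are outer on $\pi_{\tau}(A)''$. The Rohlin property implies uniform outerness.

\begin{theorem}\label{model}
For every $L\in{\cal L}(A)$ there is an action $\alpha$ of $G$ on $A$ such that
\begin{list}{}{}
\item[{\rm (1)}] $L(\alpha)=L$;
\item[{\rm (2)}] $\alpha$ has the Rohlin property;
\item[{\rm (3)}] for any $\alpha$-cocycle $w$ and $\delta>0$ there is a unitary $v\in A$ with
$\|w_{\xi_{\nu}}-v\alpha_{\nu}(v^{\ast})\|<\delta$ for all $\nu$.
\end{list}
\end{theorem}

The proof needs several lemmas. We begin by attaching classes in $K_{0}(M_{\alpha})$ to approximate cocycles, as in the theory
of almost flat bundles.

An {\sl $\ep$-equivariant projection} $(q,u)$ for $\alpha$ consists of a projection $q$ and contractions $u_{1},\ldots,u_{N}$ in a
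matrix algebra over $A$ such that
\[
u_{\nu}u_{\nu}^{\ast}-q,\qquad u_{\nu}^{\ast}u_{\nu}-\alpha_{\nu}(q),\qquad
u_{\mu}\alpha_{\mu}(u_{\nu})-u_{\nu}\alpha_{\nu}(u_{\mu})
\]
have norm at most $\ep$. Put $u(0)=q$, $u(\xi_{\nu})=u_{\nu}$ and $u(-\xi_{\nu})=\alpha_{\nu}^{-1}(u_{\nu}^{\ast})$, and define $u(g)$ by the
cocycle rule along the path $g_{1}\xi_{1}+\cdots+g_{N}\xi_{N}$. Fix a finite cover of $T$ by small balls $U_{a}$, a
subordinate partition of unity $\varphi_{a}$ and continuous lifts $s_{a}:U_{a}\rightarrow\RR^{N}$. Then $g_{ab}=s_{a}-s_{b}\in G$ is
constant on $U_{a}\cap U_{b}$. The formula
\[
P(t)_{ab}=(\varphi_{a}\varphi_{b})^{1/2}(t)\,\alpha_{t-s_{a}(t)}(u(g_{ab}))\qquad(t\in\RR^{N})
\]
defines a matrix over $M_{\alpha}$. The norms of $P^{2}-P$ and $P^{\ast}-P$ tend to zero with $\ep$, uniformly in all other data.
So there is $\ep_{0}>0$, depending only on $N$, such that for $\ep\leq\ep_{0}$ we obtain a class
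$[q,u]\in K_{0}(M_{\alpha})$. We shall decrease $\ep_{0}$ finitely many times without notice.

A {\sl quasi-representation} $\rho$ is an $N$-tuple of unitaries in a finite-dimensional $C^{\ast}$-algebra. Its {\sl defect} is
$\max\|[\rho_{\mu},\rho_{\nu}]\|$. If $\rho$ lies in a matrix algebra and has defect at most $\ep_{0}$, the construction above
for the algebra $\C$ gives a class $[\rho]\in R$ whose rank is the dimension of $\rho$. The class of a genuine representation
is its dimension, by (\ref{flat}).

These classes are additive for direct sums and have the following properties.
\begin{list}{}{}
\item[(Q1)] $[q,u]=[q',u']$ if there is $v$ with $v^{\ast}v=q$, $vv^{\ast}=q'$ and
$\|vu_{\nu}\alpha_{\nu}(v^{\ast})-u'_{\nu}\|\leq\ep_{0}$ for all $\nu$.
\item[(Q2)] $[\rho]\,[q,u]=[1\otimes q,\rho\otimes u]$.
\item[(Q3)] $[1,w]=1$ for every $\alpha$-cocycle $w$.
\end{list}
Indeed, in (Q1) and (Q2) the matrices with the entries
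\[
(\varphi_{a}\varphi_{b})^{1/2}\alpha_{t-s_{a}}(vu(g_{ab})),\qquad
(\varphi_{a}\varphi_{a'}\varphi_{b})^{1/2}\rho(g_{ab})\otimes\alpha_{t-s_{a'}}(u(g_{a'b}))
\]
respectively are approximate partial isometries between the approximate projections in question; the rows of the second are indexed by $(a,a')$.
In (Q3), $P$ is a projection whose range is isomorphic to $E_{w}$, and we use (\ref{flat}).

\begin{lemma}\label{divide}
There is $\ep_{1}>0$, depending only on $N$, with the following property. Let $F=\oplus_{j}M_{m_{j}}$ be a unital subalgebra of $A$, and let
$\sigma=(\sigma^{j})_{j}$ be a quasi-representation in $F$ of defect at most $\ep_{1}$ such that
$\|(\alpha_{\nu}-\Ad\sigma_{\nu})|_{F}\|\leq\ep_{1}$ for all $\nu$. Then there are $\zeta_{j}\in L(\alpha)$ such that
\[
[1,u]=\sum_{j}[(u\sigma)^{j}]\,\zeta_{j}
\]
for all unitaries $u_{1},\ldots,u_{N}\in F$ for which $u\sigma=(u_{\nu}\sigma_{\nu})_{\nu}$ has defect at most $\ep_{1}$.
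In particular $1=\sum_{j}[\sigma^{j}]\zeta_{j}$.
\end{lemma}

\pf The average of $\alpha_{\nu}(a)\sigma_{\nu}a^{\ast}\sigma_{\nu}^{\ast}$ over the unitaries $a$ of $F$ is within $\ep_{1}$ of $1$. Its polar part
$t_{\nu}$ satisfies $\|t_{\nu}-1\|\leq2\ep_{1}$ and $\alpha_{\nu}=\Ad(t_{\nu}\sigma_{\nu})$ on $F$. Thus $\alpha_{\nu}$ and
$\Ad\sigma_{\nu}$ are uniformly close on all matrices over $F$. Below, $\approx$ means equality up to a universal multiple of $\ep_{1}$.

We have $u_{\mu}\alpha_{\mu}(u_{\nu})\approx(u\sigma)_{\mu}(u\sigma)_{\nu}\sigma_{\nu}^{\ast}\sigma_{\mu}^{\ast}$, so $[1,u]$ is defined. It is the sum of the classes
$[1_{j},u1_{j}]$, where $1_{j}$ is the unit of $M_{m_{j}}$. Let $(f_{st})$ be matrix units for $M_{m_{j}}$ and put $f=f_{11}$. Since
$f\sigma_{\mu}^{\ast}\alpha_{\mu}(f\sigma_{\nu}^{\ast})\approx f\sigma_{\nu}^{\ast}\sigma_{\mu}^{\ast}$, the class
$\zeta_{j}=[f,(f\sigma_{\nu}^{\ast})_{\nu}]$ is defined. The column $v=(f_{1s})_{s}$ satisfies $v^{\ast}v=1_{j}$,
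$vv^{\ast}=1\otimes f$ and
\[
vu_{\nu}\alpha_{\nu}(v^{\ast})\approx vu_{\nu}\sigma_{\nu}v^{\ast}(1\otimes\sigma_{\nu}^{\ast})
=(u\sigma)^{j}_{\nu}\otimes f\sigma_{\nu}^{\ast}.
\]
By (Q1) and (Q2), $[1_{j},u1_{j}]=[(u\sigma)^{j}]\zeta_{j}$. \qed

\begin{lemma}\label{coin}
Suppose that $d_{1},d_{2}\in R$ have positive and relatively prime ranks. Then there is $C>0$ such that every $x\in R$ can be written as
$x=d_{1}a_{1}+d_{2}a_{2}$ with $a_{i}\in R$ and $\|a_{i}-\frac{1}{2}xd_{i}^{-1}\|\leq C$.
\end{lemma}

\pf The ideal $d_{1}R+d_{2}R$ contains an element of rank one, so $1=d_{1}b_{1}+d_{2}b_{2}$ for some $b_{i}\in R$. Obtain $a_{i}'\in R$ by rounding
the coefficients of $\frac12xd_{i}^{-1}$. Then $h=x-d_{1}a_{1}'-d_{2}a_{2}'\in R$ is bounded independently of $x$, and we take
$a_{i}=a_{i}'+b_{i}h$. \qed

We say that $x\in R$ is {\sl $\eta$-flat} if $r(x)\geq\eta^{-1}$ and $\|x/r(x)-1\|\leq\eta$. We say that a quasi-representation $\rho$ in a matrix algebra is
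{\sl $\ep$-regular} if its defect is at most $\ep$ and
\[
|\tr\rho(g)|\leq\ep\qquad(0<\max_{\nu}|g_{\nu}|\leq\ep^{-1}),
\]
where $\tr$ is the normalized trace. Let $\lambda_{l}$ be the regular representation of $G/lG$.

\begin{lemma}\label{exist}
For any $\ep\in(0,\ep_{0}]$ and $l\in\N$ there is $\eta>0$ such that every $\eta$-flat element of $R$ is the class of an
$\ep$-regular quasi-representation of the form $(\lambda_{l}\otimes\sigma)\oplus(\lambda_{l+1}\otimes\sigma')$.
\end{lemma}

\pf Let $\pi$ be the $n$-dimensional projective representation with flux $\pm e_{\mu}e_{\nu}/n$ given by a clock and a shift matrix.
Its defect is at most $2\pi/n$, and the transition functions of $V_{\pi}$ are within $O(1/n)$ of the matrices $\pi(g_{ab})$. So for large $n$
its class as a quasi-representation is $[V_{\pi}]=n\pm e_{\mu}e_{\nu}$. Next, for $m,m'\in\N$ and $z,z'\in R$ we have
\[
3mm'\pm zz'=(m\pm z)(m'+z')+m'(m\mp z)+m(m'-z').
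\]
Taking tensor products and direct sums, we find $m\in\N$ such that all $m\pm e_{I}$, with $I$ nonempty and even, are classes of
quasi-representations of defect at most $\ep$.

Fix an integer $l'>\ep^{-1}$, and let $x=n+\sum c_{I}e_{I}$ be $\eta'$-flat with $(m+l'^{N})\eta'\leq\ep$. Take $|c_{I}|$ copies of the
quasi-representation of class $m+{\rm sgn}(c_{I})e_{I}$ for each $I$. Their total dimension is at most $m\eta' n$. Fill up the dimension to $n$
with copies of $\lambda_{l'}$ and fewer than $l'^{N}$ trivial representations. The result is $\ep$-regular and has class $x$.

Finally apply Lemma \ref{coin} with $d_{1}=l^{N}$ and $d_{2}=(l+1)^{N}$. If $\eta$ is small enough and $x$ is $\eta$-flat, then $a_{1}$ and
$a_{2}$ are $\eta'$-flat. We take $\ep$-regular $\sigma$ and $\sigma'$ with these classes. \qed

The following is a consequence of Lin's uniqueness theorem for almost multiplicative maps into matrix algebras
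(\cite[Section 2]{lin}; see also \cite{gl}). In sequential form that theorem reads as follows. Let $X$ be a compact metric space and let
$\phi_{n},\psi_{n}:C(X)\rightarrow M_{d_{n}}$ be asymptotically multiplicative unital completely positive maps. Suppose that they eventually
agree on each element of the total $K$-theory of $C(X)$, and that $\tr\circ\phi_{n}$ and $\tr\circ\psi_{n}$ converge to the same faithful state. Then there are unitaries
$v_{n}$ with $\|v_{n}\phi_{n}(f)v_{n}^{\ast}-\psi_{n}(f)\|\rightarrow0$ for all $f\in C(X)$.

\begin{lemma}\label{unique}
For any $\delta>0$ there is $\ep>0$ such that, for any two $\ep$-regular quasi-representations $\rho,\sigma$ with $[\rho]=[\sigma]$, there is a
unitary $v$ with $\|v\rho_{\nu}v^{\ast}-\sigma_{\nu}\|\leq\delta$ for all $\nu$.
\end{lemma}

\pf Otherwise we have a sequence of $n^{-1}$-regular counterexamples. It defines two homomorphisms from $C^{\ast}(G)=C(\hat{G})$ into
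$\prod M_{d_{n}}/\bigoplus M_{d_{n}}$, which lift to unital completely positive maps $\phi_{n},\psi_{n}$. Both traces converge to the Haar measure.
The class $[\rho]$ is the image under $\id\otimes\phi_{n}$ of the Poincar\'e line bundle on $T\times\hat{G}$, whose Chern character is
$\sum_{I}\pm e_{I}\hat{e}_{I}$. So for large $n$ the coefficients of $[\rho]$ are, up to sign, the values of $\phi_{n}$ on the basis $(\hat{e}_{I})$ of
$K^{0}(\hat{G})$. As $K^{\ast}(\hat{G})$ is free and matrix algebras have no odd $K$-theory, $\phi_{n}$ and $\psi_{n}$ eventually agree on total
$K$-theory. Lin's theorem gives a contradiction. \qed

\noindent Proof of Theorem \ref{model}.

Choose $\ep_{k}$ decreasing to zero, with $2\ep_{k}\leq\ep_{0}$, such that Lemma \ref{unique} holds for $\delta=2^{-k}$ and $\ep=2\ep_{k}$. Let $(l_{k})$ be a sequence in which
every positive integer occurs infinitely often, and let $\eta_{k}$ be given by Lemma \ref{exist} for $\ep_{k}$ and $l_{k}$.

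We first construct a subsequence $y_{0}=1,y_{1},\ldots$ of the chain in Proposition \ref{range}, and elements $d_{k,j}$ $(k\geq0)$ and $a_{k,i}$
$(k\geq1)$ of $R$ with positive ranks, where $i,j\in\{1,2\}$. Writing $c_{k+1,j}=y_{k}d_{k,j}$, we require that
\begin{list}{}{}
\item[(a)] $d_{k,2}=d_{k,1}+1$;
\item[(b)] $c_{k+1,j}$ is $\eta_{k+1}$-flat and $\|r(c_{k+1,j})c_{k+1,j}^{-1}-1\|<\eta_{k+1}$;
\item[(c)] $y_{k}=c_{k,1}a_{k,1}+c_{k,2}a_{k,2}$;
\item[(d)] $a_{k,i}d_{k,j}$ is $\eta_{k}$-flat.
\end{list}
For $k=0$ let $d_{0,1}$ be a large integer. Suppose that stage $k-1$ is done, and let $y$ be a later member of the chain. Applying Lemma \ref{coin} to
$y/y_{k-1}$ and $d_{k-1,1},d_{k-1,2}$, we get
\[
y=c_{k,1}a_{1}+c_{k,2}a_{2},\qquad\|a_{i}-\tfrac12yc_{k,i}^{-1}\|\leq C,
\]
with $C$ independent of $y$. Since $y$ is reduced, $\|y^{-1}\|=O(1/r(y))$. Hence $b_{i}=a_{i}y^{-1}$ tends to $\frac12c_{k,i}^{-1}$ as $y$ runs along the chain.
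By (b) at stage $k-1$ we can fix $y_{k}=y$ and $a_{k,i}=a_{i}$ so that $r(b_{i})>0$ and $\|b_{i}/r(b_{i})-1\|<\eta_{k}$. Now take $M\in\N$ with
$My_{k}^{-1}\in R$, and put $d_{k,1}=My_{k}^{-1}$ and $d_{k,2}=d_{k,1}+1$. Then
\[
c_{k+1,j}=M+(j-1)y_{k},\qquad a_{k,i}d_{k,j}=Mb_{i}+(j-1)a_{k,i}.
\]
So (b) and (d) hold when $M$ is large enough. This completes the induction.

Next we build the action. For $k\geq1$ let $F_{k}=M_{r(c_{k,1})}\oplus M_{r(c_{k,2})}$. By (d) and Lemma \ref{exist} there are $\ep_{k}$-regular
quasi-representations $\pi_{k}^{ij}$ of class $a_{k,i}d_{k,j}$, of the form given in that lemma with $l=l_{k}$. By (c) we have a unital embedding
\[
F_{k}\longrightarrow F_{k+1},\qquad(z^{1},z^{2})\longmapsto
\Big(\bigoplus_{i}z^{i}\otimes1_{r(a_{k,i}d_{k,j})}\Big)_{j=1,2}.
\]
Its matrix of multiplicities shows that it factors through $M_{r(y_{k})}$. So we may identify the inductive limit with $A$. Put
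$\pi_{k}=(\oplus_{i}1\otimes\pi_{k}^{ij})_{j}$, a quasi-representation in $F_{k+1}\cap F_{k}'$.

We choose inductively quasi-representations $\rho_{k}=(\rho_{k}^{1},\rho_{k}^{2})$ in $F_{k}$ such that $\rho_{k}^{j}$ is $\ep_{k}$-regular with class $c_{k,j}$.
They exist by (b). Given $\rho_{k}$, put $\sigma_{k}=\rho_{k}\pi_{k}$. Its components $\sigma_{k}^{j}=\oplus_{i}\rho_{k}^{i}\otimes\pi_{k}^{ij}$ are
$2\ep_{k}$-regular, and
\[
[\sigma_{k}^{j}]=\sum_{i}c_{k,i}a_{k,i}d_{k,j}=y_{k}d_{k,j}=c_{k+1,j}.
\]
By Lemma \ref{unique} we can therefore choose $\rho_{k+1}$ with
\[
\|\rho_{k+1,\nu}-\sigma_{k,\nu}\|\leq2^{-k}\qquad(\nu=1,\ldots,N).
\]
On $F_{k}$ we have $\Ad\sigma_{k,\nu}=\Ad\rho_{k,\nu}$ and $\Ad\sigma_{k,\nu}^{\ast}=\Ad\rho_{k,\nu}^{\ast}$. Hence $\Ad\rho_{k,\nu}$ and its inverse converge pointwise, and
$\alpha_{\nu}=\lim_{k}\Ad\rho_{k,\nu}$ is an automorphism of $A$ with
\begin{equation}
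\|(\alpha_{\nu}-\Ad\sigma_{k,\nu})|_{F_{k+1}}\|\leq2^{2-k}.
\label{close}
\end{equation}
Since the defect of $\rho_{k}$ tends to zero, the $\alpha_{\nu}$ commute. We check (1)--(3) for this action.

(1) For large $k$, Lemma \ref{divide} applies to $F_{k+1}$ and $\sigma_{k}$. It gives $\zeta_{k,j}\in L(\alpha)$ with
\begin{equation}
1=y_{k}\sum_{j}d_{k,j}\zeta_{k,j}.
\label{one}
\end{equation}
Thus $y_{k}^{-1}\in L(\alpha)$. So $L\subseteq L(\alpha)$, and equality holds by Lemma \ref{basic} (2).

(2) Fix $l$ and take a large $k$ with $l_{k}=l$. Summing the diagonal projections of $\lambda_{l}$ and $\lambda_{l+1}$ over the four blocks $\pi_{k}^{ij}$, we get a
partition of unity in $F_{k+1}\cap F_{k}'$ indexed by the disjoint union of $G/lG$ and $G/(l+1)G$. The automorphism $\Ad\sigma_{k,\nu}$ translates it by $\xi_{\nu}$. The
Rohlin property follows from (\ref{close}).

(3) For each $k$ choose unitaries $u_{k,\nu}\in F_{k}$ such that $u_{k,\nu}\rightarrow w_{\xi_{\nu}}$. By (\ref{close}) and the cocycle identity, the defect of
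$u_{k}\rho_{k}$ tends to zero. The components of $u_{k}\sigma_{k}$ are $\oplus_{i}(u_{k}\rho_{k})^{i}\otimes\pi_{k}^{ij}$. So they are $\ep$-regular for any given $\ep$ when $k$ is large, and
their classes are $y'd_{k,j}$, where $y'=\sum_{i}[(u_{k}\rho_{k})^{i}]a_{k,i}$. By (Q1), (Q3), Lemma \ref{divide} and (\ref{one}),
\[
1=[1,w]=[1,u_{k}]=y'\sum_{j}d_{k,j}\zeta_{k,j}=y'y_{k}^{-1}.
\]
Hence $(u_{k}\sigma_{k})^{j}$ and $\sigma_{k}^{j}$ have the same class for $j=1,2$. Lemma \ref{unique} gives unitaries $v_{k}\in F_{k+1}$ with
$\|u_{k,\nu}\sigma_{k,\nu}-v_{k}\sigma_{k,\nu}v_{k}^{\ast}\|\rightarrow0$. By (\ref{close}) we conclude that
$\|w_{\xi_{\nu}}-v_{k}\alpha_{\nu}(v_{k}^{\ast})\|\rightarrow0$. \qed

\section{Conjugacy}

We use the terminology of \cite[Definition 7]{nakamura}. Two actions $\alpha,\beta$ on $A$ are {\sl approximately conjugate} if for every $\ep>0$ there is an
automorphism $\gamma$ with $\|\alpha_{\nu}-\gamma\beta_{\nu}\gamma^{-1}\|\leq\ep$ for all $\nu$. They are {\sl outer conjugate} if
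$\gamma\beta_{\nu}\gamma^{-1}=\Ad w_{\nu}\circ\alpha_{\nu}$ for some $\gamma$ and some unitaries $w_{\nu}$. They are {\sl cocycle conjugate} if moreover the $w_{\nu}$ can be taken to
generate an $\alpha$-cocycle.

\begin{theorem}\label{main}
For uniformly outer actions $\alpha,\beta$ of $\Z^{N}$ on a UHF algebra $A$ the following conditions are equivalent:
\begin{list}{}{}
\item[{\rm (1)}] $L(\alpha)=L(\beta)$.
\item[{\rm (2)}] $\alpha$ and $\beta$ are cocycle conjugate.
\item[{\rm (3)}] $\alpha$ and $\beta$ are approximately conjugate.
\end{list}
The map $\alpha\mapsto L(\alpha)$ is a bijection from the set of these conjugacy classes onto ${\cal L}(A)$.
\end{theorem}

Cocycle conjugacy preserves the Rohlin property. So Theorems \ref{model} and \ref{main} extend \cite[Theorem 3]{nakamura} to all $N$.

\begin{corollary}
An action of $\Z^{N}$ on a UHF algebra has the Rohlin property if and only if it is uniformly outer.
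\end{corollary}

We state the special case of Gardella's theorem that we need. Let $(A,\alpha)$ and $(B,\beta)$ be strongly outer actions of $G$ on UHF algebras.
A bar will denote the weak closure in the tracial representation. With ${\cal Z}$ the Jiang--Su algebra, let
\[
{\cal Q}_{B}=\varinjlim_{n}\ \overline{B\otimes{\cal Z}^{\otimes n}},
\]
where $G$ acts by $\beta$ on $B$ and by the Bernoulli shift on each copy of ${\cal Z}$. This is a $C^{\ast}$-inductive limit of ${\rm II}_{1}$ factors, so its $K_{1}$ is zero and
the trace identifies its $K_{0}$ with $\RR$. Let $\lambda:B\rightarrow{\cal Q}_{B}$ be the inclusion. Ocneanu's theorem gives a cocycle conjugacy
$(\Theta,w)$ from $\overline{A}$ onto $\overline{B}$. The cocycle morphism $(\Theta|_{A},w)$ has a class in $KK^{G}(A,{\cal Q}_{B})$, which does not depend on this choice.
By \cite[Theorem A]{gardella}, $\alpha$ and $\beta$ are cocycle conjugate if there is an invertible $\kappa\in KK^{G}(A,B)$ which preserves the class of the unit in
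$K_{0}$ and satisfies
\begin{equation}
\lambda_{\ast}(\kappa)=[\Theta|_{A},w].
\label{compatible}
\end{equation}

We also use two standard facts on $G=\Z^{N}$. First, there is a natural isomorphism $KK^{G}_{\ast}(\C,D)\cong K_{\ast}(M_{\gamma})$ for every separable
$G$-algebra $(D,\gamma)$ (\cite{kasparov}). It respects products, so that $KK^{G}(\C,\C)=R$, and it sends the module defined by a cocycle $w$ to $[E_{w}]$. Second, an element of
$KK^{G}$ is invertible if it is invertible in $KK$ (\cite[Theorem 8.5]{mn}).

\medskip

\noindent Proof of Theorem \ref{main}.

(3) implies (2) by \cite[Proposition 8]{nakamura}, and (2) implies (1) by Lemma \ref{basic}.

Assume (1), and write $B$ for $A$ with the action $\beta$. Take a chain $(y_{k})$ for $L(\alpha)$ as in Proposition \ref{range}. In the triangulated category $KK^{G}$ let $H$ be the
homotopy colimit of
\[
\C\xrightarrow{\,y_{1}/y_{0}\,}\C\xrightarrow{\,y_{2}/y_{1}\,}\C\longrightarrow\cdots,
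\]
with canonical morphisms $j_{k}:\C\rightarrow H$. The elements $y_{k}^{-1}\in L(\alpha)=KK^{G}(\C,A)$ are compatible with this system. So there is $f\in KK^{G}(H,A)$ with
$f\circ j_{k}=y_{k}^{-1}$ for all $k$. Forgetting the actions, $H$ satisfies the UCT, $K_{1}(H)=0$, $K_{0}(H)=\bigcup r(y_{k})^{-1}\Z$, and $f$ is an isomorphism in $K$-theory. Hence $f$ is
invertible in $KK^{G}$. In the same way we get an invertible $f'\in KK^{G}(H,B)$. Put $\kappa=f'\circ f^{-1}$. The unital inclusions $\iota_{A},\iota_{B}$ of $\C$ correspond to
$y_{0}^{-1}=1$, so $\kappa\circ\iota_{A}=\iota_{B}$.

It remains to verify (\ref{compatible}). By continuity of $K$-theory and the usual countable exhaustion, there is a separable $G$-invariant $C^{\ast}$-subalgebra
$D\subseteq{\cal Q}_{B}$ containing $B$, $\Theta(A)$ and all $w_{g}$, such that $K_{1}(D)=0$ and the trace maps $K_{0}(D)$ isomorphically onto a $\Q$-subspace of $\RR$. It suffices to
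prove (\ref{compatible}) in $KK^{G}(A,D)$. By induction over the cells of $T$, the groups $KK^{G}_{\ast}(\C,D)$ are $\Q$-vector spaces. So each $y_{k}/y_{k-1}$ acts on them bijectively.
The Milnor sequence for $H$ then shows that
\[
\iota_{A}^{\ast}:KK^{G}(A,D)\longrightarrow KK^{G}(\C,D)
\]
is an isomorphism. It sends the two sides of (\ref{compatible}) to $[1]$ and $[E_{w}]$, which are equal by (\ref{flat}) and Lemma \ref{inj}. This proves (2).

Finally let $\alpha^{0}$ be the action of Theorem \ref{model} with $L(\alpha^{0})=L(\alpha)$. By what we have just proved, $\alpha$ is conjugate to $\Ad w\circ\alpha^{0}$ for an
$\alpha^{0}$-cocycle $w$. If $\|w_{\xi_{\nu}}-v\alpha^{0}_{\nu}(v^{\ast})\|<\delta$, then
\[
\|\Ad w_{\xi_{\nu}}\circ\alpha^{0}_{\nu}-\Ad v\circ\alpha^{0}_{\nu}\circ\Ad v^{\ast}\|<2\delta .
\]
So $\alpha$ is approximately conjugate to $\alpha^{0}$. Under (1) the same is true of $\beta$, which gives (3). Surjectivity onto ${\cal L}(A)$ is Theorem \ref{model}. \qed

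\begin{theorem}\label{outer}
Two uniformly outer actions $\alpha,\beta$ of $\Z^{N}$ on $A$ are outer conjugate if and only if $L(\beta)=e^{\theta}L(\alpha)$ for some rational alternating form $\theta$.
\end{theorem}

\pf Suppose that $\beta_{\nu}=\Ad w_{\nu}\circ\alpha_{\nu}$. Then
$w_{\mu}\alpha_{\mu}(w_{\nu})=e^{2\pi i\theta_{\mu\nu}}w_{\nu}\alpha_{\nu}(w_{\mu})$ with real $\theta_{\mu\nu}$. The determinant of P. de la Harpe and G. Skandalis (\cite{hs}) is an
$\alpha$-invariant homomorphism $U(A)\rightarrow\RR/\Gamma_{A}$, and applying it we get $\theta_{\mu\nu}\in\Gamma_{A}$. Let $\pi$ be a projective representation with flux $\theta$, of dimension $d$ say.
The unitaries $w_{\nu}\otimes\pi(\xi_{\nu})$ generate a cocycle for $\alpha\otimes\id_{M_{d}}$, and the perturbed action is $\beta\otimes\Ad\pi$. By Lemmas \ref{basic} and \ref{examples},
\begin{equation}
d^{-1}L(\alpha)=(de^{\theta})^{-1}L(\beta).
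\label{twist}
\end{equation}

Conversely, suppose that $L(\beta)=e^{\theta}L(\alpha)$ and choose $\pi$ in the same way. Then (\ref{twist}) holds, so $\alpha\otimes\id$ and $\beta\otimes\Ad\pi$ are cocycle conjugate by Theorem \ref{main}.
In particular $\alpha\otimes\id$ and $\beta\otimes\id$ are outer conjugate, through some $\gamma\in{\rm Aut}(A\otimes M_{d})$. As $\gamma$ acts trivially on $K_{0}$, we may compose it with an inner automorphism
so that it fixes $1\otimes M_{d}$ pointwise. Then $\gamma=\gamma_{0}\otimes\id$, and the perturbing unitaries commute with $1\otimes M_{d}$. So $\gamma_{0}$ is an outer conjugacy between $\alpha$ and $\beta$. \qed

\section{Product type actions}

An action on $A$ is of {\sl product type} if it has the form $\otimes_{k=1}^{\infty}\Ad\pi_{k}$ for some decomposition $A\cong\otimes_{k=1}^{\infty}M_{m_{k}}$ and projective representations $\pi_{k}$ in $M_{m_{k}}$.

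For a rational alternating form $\theta$ put
\[
G_{\theta}=\{\,g\in G\ |\ \theta(g,G)\subseteq\Z\,\},\qquad d(\theta)=[G:G_{\theta}]^{1/2}.
\]
In a suitable basis of $G$ we have $\theta=\sum_{s}(b_{s}/q_{s})e_{2s-1}e_{2s}$ with fractions in lowest terms, and then $d(\theta)=\prod q_{s}$. The irreducible projective representations with flux $\theta$
have dimension $d(\theta)$. If $\pi$ has flux $\theta$, then $\pi(g)$ commutes with $\pi(G)$ for $g\in G_{\theta}$, and $\tr\pi(g)=0$ for $g\notin G_{\theta}$. Modulo integral forms, $\theta$ is the sum of its
$p$-primary components. The group $G_{\theta}$ is the intersection of the groups of these components, and $d(\theta)$ is the product of their values of $d$.

Let $\alpha$ be an action with the invariant $(x_{p})$ as in (\ref{local}). For $i_{p}<\infty$ let $n_{p}\theta_{p}$ be the component of $x_{p}$ of degree two.

\begin{theorem}\label{product}
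For a uniformly outer action $\alpha$ of $\Z^{N}$ on $A$ the following conditions are equivalent:
\begin{list}{}{}
\item[{\rm (1)}] $\alpha$ is approximately conjugate to a product type action.
\item[{\rm (2)}] $\alpha$ is outer conjugate to a product type action.
\item[{\rm (3)}] Both of the following hold.
\begin{list}{}{}
\item[{\rm (3.1)}] $n_{p}^{-1}e^{-\theta_{p}}x_{p}\in R_{(p)}$ whenever $i_{p}<\infty$.
\item[{\rm (3.2)}] Either some $i_{p}$ is infinite, or for every $g\neq0$ there are infinitely many $p$ such that $d(\theta_{p})\neq n_{p}$ or $g\notin G_{\theta_{p}}$.
\end{list}
\end{list}
\end{theorem}

\pf By \cite[Proposition 8]{nakamura}, (1) implies (2).

Suppose that $x_{p}=n_{p}e^{\theta}u$ with $\theta$ rational and $u$ a unit of $R_{(p)}$. Comparing the components of degree two, we get $\theta-\theta_{p}\in R_{(p)}$. Thus $\theta_{p}$ is the $p$-primary
component of $\theta$, and (3.1) holds at $p$. So (3.1) says that $x_{p}$ has this form for some rational $\theta$. Also, a given $e^{\theta}$ is a unit of $R_{(p)}$ for almost all $p$. By Theorem \ref{outer},
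condition (3) is therefore invariant under outer conjugacy.

To show that (2) implies (3), we may thus assume that $\alpha=\otimes\Ad\pi_{k}$. If $i_{p}<\infty$ and $n_{p}$ divides $m_{1}\cdots m_{k}$, then Lemma \ref{examples} shows that $x_{p}$ has the above form, with $\theta$ a
flux of $\pi_{1}\otimes\cdots\otimes\pi_{k}$. This gives (3.1).

Suppose that (3.2) fails. Then all $i_{p}$ are finite, and there are $g\neq0$ and a finite set $S$ of primes such that $d(\theta_{p})=n_{p}$ and $g\in G_{\theta_{p}}$ for all $p\notin S$. For all but finitely
many $j$, no prime in $S$ divides $m_{j}$. Fix such a $j$ and a prime $p$ dividing $m_{j}$, and take $k\geq j$ such that $n_{p}$ divides $m_{1}\cdots m_{k}$. Let $\theta'$ and $\theta''$ be the $p$-primary components
of the fluxes of $\pi_{j}$ and of the tensor product of the other $\pi_{l}$ with $l\leq k$. Then $\theta_{p}\equiv\theta'+\theta''$, so $G_{\theta'}\cap G_{\theta''}\subseteq G_{\theta_{p}}$. Moreover $d(\theta')$ and $d(\theta'')$ divide the
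$p$-parts of the respective dimensions. Hence
\[
n_{p}^{2}=[G:G_{\theta_{p}}]\leq[G:G_{\theta'}\cap G_{\theta''}]\leq d(\theta')^{2}d(\theta'')^{2}\leq n_{p}^{2},
\]
and equality holds throughout. It follows that $g\in G_{\theta'}$ and that $d(\theta')$ is the $p$-part of $m_{j}$. Since this is true for every $p$ dividing $m_{j}$, the representation $\pi_{j}$ is irreducible and
$\pi_{j}(g)$ is a scalar. So $\alpha_{g}$ is inner, a contradiction.

Now assume (3). For $i_{p}<\infty$ the element in (3.1) has rank one, so it is a unit and $n_{p}e^{\theta_{p}}\in R_{(p)}$. Write $\theta_{p}$ in the normal form above; the $q_{s}$ are powers of $p$. The coefficient of
$\prod_{q_{s}>1}e_{2s-1}e_{2s}$ in $n_{p}e^{\theta_{p}}$ shows that $d(\theta_{p})$ divides $n_{p}$. On $M_{n_{p}}$ take an irreducible projective representation with flux $\theta_{p}$, tensored with a genuine representation of
dimension $n_{p}/d(\theta_{p})$. For $i_{p}=\infty$ take genuine representations on infinitely many copies of $M_{p}$. By Lemma \ref{examples} the resulting product type action $\beta=\otimes\Ad\pi_{k}$ has $L(\beta)=L(\alpha)$, whichever
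genuine representations we choose.

We can arrange that for each $g\neq0$ there are infinitely many $k$ with $\tr\pi_{k}(g)=0$. If infinitely many of the genuine representations have dimension at least two, assign infinitely many of them to each $g$ and choose them
as sums of characters whose values at $g$ add up to zero. Otherwise the property follows from (3.2).

When $\tr\pi_{k}(g)=0$, the average of $\|\beta_{g}(a)-a\|_{2}^{2}$ over the unitaries $a$ of the $k$-th factor equals $2$. If $\beta_{g}$ were inner on $\pi_{\tau}(A)''$, these averages would tend to zero. So $\beta$ is uniformly
outer, and (1) follows from Theorem \ref{main}. \qed

We collect the consequences for a given algebra. Recall that $A$ is of infinite type if every $i_{p}$ is $0$ or $\infty$. For $N\leq2$ and for algebras of infinite type the classification below goes back to
\cite{kishimoto1,nakamura,km,matui}.

\begin{theorem}
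Let $A=\otimes_{p}M_{p^{i_{p}}}$ be an infinite-dimensional UHF algebra and $P=\{\,p\ |\ 0<i_{p}<\infty\,\}$. Consider the $\Z^{N}$-actions on $A$ with the Rohlin property.\\
{\rm (1)} Their approximate conjugacy classes, which are also their cocycle conjugacy classes, correspond bijectively to the points of
\[
\prod_{p\in P}\{0,1,\ldots,p^{i_{p}}-1\}^{2^{N-1}-1}.
\]
{\rm (2)} There is only one outer conjugacy class if and only if $N=1$, or $P$ is empty, or $N\leq3$ and $P$ is finite. If $N\geq2$ and $P$ is infinite, there are continuum many.\\
{\rm (3)} All of them are approximately conjugate to product type actions if and only if $N\leq2$, or $P$ is empty, or $N=3$ and some $i_{p}$ is infinite. In every other case one of them is not outer conjugate to any product type action.
\end{theorem}

\pf (1) is Theorem \ref{main} together with Proposition \ref{range}.

(3) For $N\leq3$ we have $x_{p}=n_{p}e^{\theta_{p}}$, so (3.1) always holds. If $P$ is empty, then (3.1) is trivial and some $i_{p}$ is infinite. For $N=1$ we have $d(\theta_{p})=1$, and for $N=2$ the equality
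$d(\theta_{p})=n_{p}$ implies $G_{\theta_{p}}=n_{p}G$. Since $P$ is infinite when no $i_{p}$ is, (3.2) holds in both cases. This proves sufficiency.

If $N=3$ and all $i_{p}$ are finite, take
\[
x_{p}=n_{p}+e_{1}e_{2}\qquad(p\in P).
\]
Then $d(\theta_{p})=n_{p}$ and $\xi_{3}\in G_{\theta_{p}}$ for all $p$, so (3.2) fails. If $N\geq4$ and $p\in P$, take
\[
x_{p}=n_{p}+e_{1}e_{2}e_{3}e_{4}.
\]
Then $\theta_{p}=0$ and (3.1) fails. Both invariants are realized by Theorem \ref{model}.

(2) If $N\leq3$ and $P$ is finite, then $e^{\theta}L(\alpha)$ with $\theta=\sum_{p\in P}\theta_{p}$ is the module given by the family $x_{p}=n_{p}$. So all the actions are outer conjugate by Theorem \ref{outer}. If $N\geq4$ and $P$ is nonempty,
this family satisfies (3.1) and the last example does not, so there are at least two classes. Finally, by Theorem \ref{outer} an outer conjugacy class contains at most countably many cocycle conjugacy classes. The remaining assertions
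follow from (1). \qed

\end{document}
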